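\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Spectra of the lamplighter group and closed walks]{Spectra of Cayley graphs of the lamplighter group by counting closed walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grigorchuk and Simanek on the convolution operators $a+a^{-1}+b+b^{-1}-\mu c$ on the lamplighter group. These operators have pure point spectrum, and the spectrum has infinitely many gaps exactly when $|\mu|>1$. The spectral measure is found by counting the ways to place a closed walk inside a finite path. All the eigenvalues are then located by a single identity involving a geometric sum. The only operator theory required is the spectral theorem.
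\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since the work of Kesten \cite{Kesten}, a group $G$ with a finite generating set $S$ has been studied through its Markov operator, which is convolution on $\ell^2(G)$ with $\frac{1}{2|S|}\sum_{s\in S}(s+s^{-1})$. The spectrum of this operator is called the spectrum of the Cayley graph. Some of the most unexpected spectra come from the lamplighter group
\[
\mcl=\bbZ/2\bbZ\wr\bbZ=\Big(\bigoplus_{\bbZ}\bbZ/2\bbZ\Big)\rtimes\bbZ .
\]
Let $a$ generate the acting copy of $\bbZ$, let $c$ generate the summand with index $0$, and put $b=ac$, so that $c=b^{-1}a$.

In \cite{GZ}, Grigorchuk and \.Zuk discovered that the generators $\{a,b\}$ give a Markov operator with pure point spectrum. In \cite{GS}, Grigorchuk and Simanek treated the whole family of operators $M_\mu$ of left convolution with
\[
m_\mu=a+a^{-1}+b+b^{-1}-\mu c,\qquad\mu\in\bbR .
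\]
Our purpose is to give a simpler proof of their results, which we now state.

\begin{theorem}[Grigorchuk--Simanek]\label{t1}
Let $\mu\in\bbR$ and $\mci_\mu=[-4-\mu,4-\mu]$. Then $M_\mu$ has pure point spectrum, and its eigenvalues include a dense subset of $\mci_\mu$.
\begin{itemize}
\item[(a)] When $|\mu|\le1$, every eigenvalue lies in $\mci_\mu$.
\item[(b)] When $|\mu|>1$, the eigenvalues outside $\mci_\mu$ form a countably infinite set. Its only accumulation point is $\mu+2/\mu$, which is not in $\mci_\mu$.
\end{itemize}
\end{theorem}

The Markov operator for the generators $\{a,b,c\}$ is $\frac16M_{-2}$. Its spectrum therefore consists of $[-\frac13,1]$, the point $-\frac12$, and infinitely many isolated points tending to $-\frac12$. This was the first Cayley graph known to have infinitely many spectral gaps.

Write $\{e_g\}_{g\in\mcl}$ for the standard basis of $\ell^2(\mcl)$ and $E_\mu$ for the projection-valued measure of $M_\mu$. The spectral measure of $M_\mu$ is $\nu_\mu(B)=\langle E_\mu(B)e_1,e_1\rangle$.

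\begin{theorem}[Grigorchuk--Simanek]\label{t2}
Let $U_k$ denote the Chebyshev polynomials of the second kind, and put
\[
G_k(z,\mu)=2^k\left[U_k\left(\frac{-z-\mu}{4}\right)+\mu\,U_{k-1}\left(\frac{-z-\mu}{4}\right)\right].
\]
Then, with zeros counted according to multiplicity,
\begin{equation}\label{measure}
\nu_\mu=\sum_{k=1}^\infty\frac{1}{2^{k+1}}\sum_{\{s:\,G_k(s,\mu)=0\}}\delta_s .
\end{equation}
Since $G_1(z,\mu)=\mu-z$, the first term is $\frac14\delta_\mu$.
\end{theorem}

The proof in \cite{GS} realizes $\mcl$ by an automaton acting on a binary tree. It takes from \cite{GZ} a recursion for determinants on the levels of the tree, and the fact that the eigenvalue counting measures of the levels converge to $\nu_\mu$. It then computes the spectrum of an infinite Jacobi matrix, and passes to the zeros of $G_k$ through the general theory of orthogonal polynomials.

A second approach is to decompose $\ell^2(\mcl)$. For $\mu=0$, Dicks and Schick \cite{DS} reduced the operator to finite matrices by constructing a family of projections, proving that it is orthogonal and complete, and computing the traces. Ara and Goodearl \cite[Section 6]{AG} studied the corresponding matrix blocks of the whole $*$-algebra generated by $a+b$. The work closest to ours is that of Wang, Wang, and Yang \cite{WWY}, who apply the Dicks--Schick decomposition to a complex pencil containing $M_\mu$. The relation $c=2v^*v-1$, the matrices $J_k$, and their determinants in Section \ref{walks} all appear there. Finite blocks are also noticed in \cite[Section 6]{GS}, after a Fourier transform.

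We need neither the tree nor a decomposition of $\ell^2(\mcl)$. Both are replaced by the identity
\begin{equation}\label{sum}
\sum_{k>\rho}\frac{k-\rho}{2^{k+1}}=2^{-\rho}\sum_{j\ge1}\frac{j}{2^{j+1}}=2^{-\rho},\qquad \rho=0,1,2,\ldots
\end{equation}
For a closed walk that uses $\rho$ edges of $\bbZ$, the number $k-\rho$ counts its positions in a path with $k$ vertices, and $2^{-\rho}$ is the probability that a lamplighter following it leaves every lamp off. Expressing return probabilities through the range of a walk is a well-known device (see \cite{PS}). Lehner, Neuhauser, and Woess \cite{LNW} used it to match the moments of lamplighter walks with those of percolation clusters. We borrow their idea of comparing moments, and make the comparison directly with Jordan blocks, one word at a time, so that the term $\mu c$ costs nothing extra. A second identity, \eqref{key} below, replaces the infinite Jacobi matrix and the theory of orthogonal polynomials.

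Theorem \ref{t2} is proved in Section \ref{walks} and Theorem \ref{t1} in Section \ref{eig}. The last two sections are not needed for these proofs. They recover the result of \cite{GS} on random operators and give an example with infinitely many gaps and no multiple edges.

\section{Preliminaries}\label{prelim}

\subsection{Chebyshev Polynomials}

The polynomials $U_k$ are defined by $U_{-1}=0$, $U_0=1$, and $U_{k+1}(x)=2xU_k(x)-U_{k-1}(x)$. By induction, $U_k(x)$ is the determinant of the $k\times k$ tridiagonal matrix with $2x$ on the diagonal and $1$ next to it. Likewise $U_k(-x)=(-1)^kU_k(x)$, and
\begin{equation}\label{cheb}
U_k\left(\frac{r+r^{-1}}{2}\right)=r^k+r^{k-2}+\cdots+r^{-k},\qquad r\in\bbC\setminus\{0\}.
\end{equation}

\subsection{Lamps on Edges}\label{lamps}

Put $c_n=a^nca^{-n}$. Each element of $\mcl$ has a unique expression $\big(\prod_{n\in F}c_n\big)a^t$ with $F\subset\bbZ$ finite and $t\in\bbZ$. We picture a lamplighter standing at $t$, with the lamp on the edge $\{n-1,n\}$ lit when $n\in F$. Multiplication on the right by $a^{\pm1}$ moves the lamplighter to $t\pm1$. Since
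\[
a^tb=c_{t+1}a^{t+1},\qquad a^tb^{-1}=c_ta^{t-1},
\]
multiplication on the right by $b^{\pm1}$ makes the same move and also switches the lamp on the edge that is crossed.

For $m\in\bbC[\mcl]$, let $\tau(m)$ be the coefficient of the identity in $m$. The $n$th moment of $\nu_\mu$ is $\langle M_\mu^ne_1,e_1\rangle=\tau(m_\mu^n)$.

\section{Closed walks and the spectral measure}\label{walks}

Set
\[
v=\tfrac12(a+b),\qquad v^*=\tfrac12(a^{-1}+b^{-1}).
\]
Let $N_k$ be the $k\times k$ nilpotent Jordan block, whose entries are $1$ in the positions $(i,i+1)$ and $0$ elsewhere.

\begin{lemma}\label{trace}
For every polynomial $P$ in two noncommuting variables,
\[
\tau\big(P(v,v^*)\big)=\sum_{k=1}^\infty\frac{1}{2^{k+1}}\Tr P(N_k,N_k^*).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $P$ is a word, possibly empty. Read it from left to right as a walk on $\bbZ$ starting at $0$, with a step $+1$ for the first variable and a step $-1$ for the second. If the walk does not end at $0$, then $P(v,v^*)$ has no identity term and $P(N_k,N_k^*)$ has zero diagonal, so both sides vanish. Suppose then that the walk is closed and crosses exactly $\rho$ distinct edges. It visits an interval of $\rho+1$ vertices.

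Let the lamplighter follow the walk, tossing a fair coin at each step to decide whether to switch the lamp being crossed. By Section \ref{lamps}, $\tau(P(v,v^*))$ is the probability that all lamps are off at the end. The $\rho$ lamps that are crossed depend on disjoint nonempty sets of tosses, so this probability is $2^{-\rho}$.

The $(i,i)$ entry of $P(N_k,N_k^*)$ is $1$ if the walk, translated to start at $i$, stays in $\{1,\ldots,k\}$, and is $0$ otherwise. The trace is therefore $\max(k-\rho,0)$, and \eqref{sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $a^{-1}b=b^{-1}a=c$, we have $2v^*v=1+c$. Hence $m_\mu=h(v)$, where
\begin{equation}\label{hdef}
h(X)=2(X+X^*)+\mu(1-2X^*X).
\end{equation}
Since $N_k^*N_k=\operatorname{diag}(0,1,\ldots,1)$, the same polynomial evaluated at $N_k$ is
\[
J_k:=h(N_k)=\begin{pmatrix}
\mu&2&&\\
2&-\mu&\ddots&\\
&\ddots&\ddots&2\\
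&&2&-\mu
\end{pmatrix},
\]
a real symmetric matrix of norm at most $4+|\mu|$. With $y=(-z-\mu)/4$, the diagonal of $\frac12(J_k-z)$ is $(2y+\mu,2y,\ldots,2y)$. Linearity of the determinant in the first row gives
\[
\det(J_k-z)=2^k\big[U_k(y)+\mu U_{k-1}(y)\big]=G_k(z,\mu).
\]
The right side of \eqref{measure} is thus a compactly supported measure on $\bbR$ with $n$th moment $\sum_k2^{-k-1}\Tr J_k^n$. By Lemma \ref{trace}, this equals $\tau(m_\mu^n)$, the $n$th moment of $\nu_\mu$, for every $n\ge0$. Compactly supported measures with the same moments are equal.
\end{proof}

\section{Eigenvalues and their location}\label{eig}

The substitution $z=4x-\mu$ carries $[-1,1]$ onto $\mci_\mu$, and
\[
G_k(4x-\mu,\mu)=(-2)^kp_k(x),\qquad\text{where}\quad p_k=U_k-\mu U_{k-1}.
\]
The polynomial $p_k$ has degree $k$ and positive leading coefficient. By \eqref{cheb},
\begin{equation}\label{key}
r^k\,p_k\left(\frac{r+r^{-1}}{2}\right)=1-(\mu-r)\,(r+r^3+\cdots+r^{2k-1}).
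\end{equation}

\begin{proposition}\label{zeros}
Let $\mu\ge0$, $k\ge1$, and $x_j=\cos(j\pi/k)$. The polynomial $p_k$ has one zero in each of the intervals $(x_{j+1},x_j)$, $1\le j<k$, and its remaining zero $\xi_k$ lies in $(x_1,\infty)$. We have $\xi_k>1$ if and only if $\mu>1+1/k$, and in that case
\[
\xi_k=\frac{r_k+r_k^{-1}}{2}\qquad\text{with}\quad r_k>1,\quad 0<\mu-r_k<\frac1k .
\]
\end{proposition}

\begin{proof}
Take $r=e^{ij\pi/k}$ in \eqref{key}. For $1\le j<k$, the number $r^2$ is a $k$th root of unity other than $1$, so the geometric sum vanishes and $(-1)^jp_k(x_j)=1$. For $j=k$ we get $(-1)^kp_k(x_k)=1+(\mu+1)k>0$. Thus $p_k$ alternates in sign along $x_k<\cdots<x_1<+\infty$, which accounts for all $k$ zeros.

It follows that $\xi_k>1$ exactly when $p_k(1)<0$, and taking $r=1$ gives $p_k(1)=1-(\mu-1)k$. When $\xi_k>1$, write $\xi_k=(r_k+r_k^{-1})/2$ with $r_k>1$. Then \eqref{key} becomes
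\[
\mu-r_k=\frac{1}{r_k+r_k^3+\cdots+r_k^{2k-1}}\in\left(0,\frac1k\right).\qedhere
\]
\end{proof}

\noindent\textit{Remark.} The threshold $1+1/k$ and the interlacing with the points $x_j$ are observed in \cite[Section 5]{GS}. What shortens the argument is the last display, which shows both that $r_k\to\mu$ and that $r_k\ne\mu$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\Lambda$ be the countable set of all zeros of the polynomials $G_k(\cdot,\mu)$. The operator $M_\mu$ commutes with right translations, and hence so do its spectral projections. Therefore $\|E_\mu(B)e_g\|^2=\nu_\mu(B)$ for every $g\in\mcl$, and $E_\mu(B)=0$ if and only if $\nu_\mu(B)=0$. By Theorem \ref{t2}, $E_\mu(\bbR\setminus\Lambda)=0$ and $E_\mu(\{s\})\neq0$ for each $s\in\Lambda$. So $M_\mu$ has pure point spectrum, and $\Lambda$ is its set of eigenvalues.

Since $G_k(-z,-\mu)=(-1)^kG_k(z,\mu)$, we may assume that $\mu\ge0$. By Proposition \ref{zeros}, for $k\ge2$ each point of $[-1,1]$ is within $2\pi/k$ of a zero of $p_k$ lying in $[-1,1]$. Hence $\Lambda\cap\mci_\mu$ is dense in $\mci_\mu$. The same proposition shows that $\Lambda\setminus\mci_\mu$ consists of the numbers
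\[
z_k=2(r_k+r_k^{-1})-\mu,\qquad\text{for those $k$ with }\mu>1+1/k .
\]

(a) If $\mu\le1$, there is no such $k$.

(b) If $\mu>1$, all large $k$ occur, with $1<r_k<\mu$ and $r_k\to\mu$. As $r+r^{-1}$ is strictly increasing for $r\ge1$, we obtain
\[
4-\mu<z_k<\mu+2/\mu,\qquad z_k\to\mu+2/\mu .
\]
In particular the limit lies outside $\mci_\mu$. A convergent sequence that never equals its limit takes infinitely many values, and these accumulate only at the limit.
\end{proof}

\section{The relation with random Jacobi operators}\label{schro}

Let $\{\omega_n\}_{n\in\bbZ}$ be independent and uniformly distributed in $\{0,1\}$. The random operator on $\ell^2(\bbZ)$ considered in \cite{GS} can be written as
\[
(H_\omega u)(n)=2(1-\omega_{n-1})u(n-1)+\mu(2\omega_n-1)u(n)+2(1-\omega_n)u(n+1).
\]
Its density of states is the expectation of its spectral measure at the site $0$.

\begin{theorem}[Grigorchuk--Simanek]\label{ids}
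Almost surely, $H_\omega$ has pure point spectrum and the same eigenvalues as $M_\mu$. Its density of states is $\nu_\mu$.
\end{theorem}

\begin{proof}
We have $H_\omega=h(V)$, where $h$ is given by \eqref{hdef} and $V$ has the entries $1-\omega_n$ in the positions $(n+1,n)$ and $0$ elsewhere. Almost surely, the edges $\{n,n+1\}$ with $\omega_n=1$ cut $\bbZ$ into finite intervals, and every size $k\ge1$ occurs. On an interval of size $k$, listed from right to left, $V$ is $N_k$ and $H_\omega$ is $J_k$. This proves the first claim.

Let $P$ be a word, as in the proof of Lemma \ref{trace}. The $(0,0)$ entry of $P(V,V^*)$ vanishes unless the walk is closed. For a closed walk it is the product of the $\rho$ factors $1-\omega_n$ belonging to the edges of the reflected walk, and so has mean $2^{-\rho}$. In both cases the mean is $\tau(P(v,v^*))$. The density of states therefore has the same moments as $\nu_\mu$.
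\end{proof}

\section{Concluding remarks}\label{end}

Comparing moments does not exhibit any eigenfunctions. Finitely supported ones can be obtained from the decompositions in \cite{DS,LNW,WWY}. On the other hand, Lemma \ref{trace} applies without change to other polynomials in $v$ and $v^*$, and we close with one such application.

In the Cayley graph for $\{a,b,c\}$, the involution $c$ is counted twice, once as $c$ and once as $c^{-1}$. Counting it once gives $M_{-1}$, whose spectrum is an interval. The following example shows that infinitely many gaps can occur without this convention.

\medskip

\noindent\textbf{Example.} The six distinct elements $a^{\pm1}$, $b^{\pm1}$, $c_0$, $c_0c_1$ form a symmetric generating set and define a Cayley graph of $\mcl$ without loops or multiple edges. Since $2vv^*=1+c_1$, their sum is
\[
2(v+v^*)+2(2v^*v-1)vv^* .
\]
Replacing $v$ by $N_k$ gives a symmetric tridiagonal matrix $K_k$. Here $K_1=0$, while for $k\ge2$ the diagonal is $(-2,2,\ldots,2,0)$ and the entries next to it are $2$. Exactly as for $M_\mu$, the adjacency operator has pure point spectrum, and its eigenvalues are those of the matrices $K_k$.

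For $k\ge2$, linearity in the first and last rows gives $\det(K_k-(2-4x))=2^kq_k(x)$, where $q_k=U_k-3U_{k-1}+2U_{k-2}$. By \eqref{cheb},
\[
(r+1)\,r^k\,q_k\left(\frac{r+r^{-1}}{2}\right)=r^{2k}(r-2)-(2r-1).
\]
Taking $r=e^{ij\pi/k}$ yields $q_k(x_j)=(-1)^{j+1}$ for $0\le j<k$. So $q_k$ has a zero in each interval $(x_{j+1},x_j)$ with $0\le j\le k-2$, and its last zero exceeds $1$. Writing that zero as $(r+r^{-1})/2$ with $r>1$, we find $r-2=(2r-1)r^{-2k}$. This forces $r>2$, and then $r-2<4^{1-k}$. The corresponding eigenvalues $2-2(r+r^{-1})$ are less than $-3$ and tend to $-3$. The adjacency spectrum thus consists of $[-2,6]$, the point $-3$, and infinitely many isolated points accumulating at $-3$.

\end{document}
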